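# Thick sets control the heat equation: a short proof by Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat equation on $\mathbb R^d$ is null-controllable from a measurable set if and only if the set is thick. Egidi and Veselić proved this together with a bound on the control cost that also holds uniformly on large cubes. We give a self-contained proof of these statements, with a smaller cost bound and numerical constants. The main estimate takes about a page. It uses only Plancherel's theorem, the subharmonicity of $\log|f|$, Jensen's inequality and one integration in time.

## 1. Introduction

Let $\gamma\in(0,1]$, $a\in(0,\infty)^d$ and $A=\prod_j[0,a_j]$. A measurable set $S\subset\mathbb R^d$ is *$(\gamma,a)$-thick* if
$$|S\cap(x+A)|\ge\gamma|A|\qquad\text{for all }x\in\mathbb R^d .$$
It is *thick* if this holds for some $\gamma$ and $a$. We write $|a|$ for the Euclidean norm of $a$, and $\|a\|_1=\sum_j a_j$.

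Let $\Omega$ be either $\mathbb R^d$, or a cube $(0,\ell)^d$ with $\ell\ge\max_j a_j$ and with periodic, Dirichlet or Neumann boundary conditions. Put $\omega=S\cap\Omega$ and consider
$$\partial_tu-\Delta u=\mathbf 1_\omega v,\qquad u(0)=u_0\in L^2(\Omega).\tag{1}$$
This system is *null-controllable in time $T$* if for every $u_0$ some $v\in L^2((0,T)\times\omega)$ gives $u(T)=0$. The *control cost* is
$$C_T=\sup_{\|u_0\|=1}\ \inf\{\|v\|:u(T)=0\}.$$
We take the data to be real. For complex data one controls the real and imaginary parts separately, at the same cost.

### Known results

Egidi and Veselić [EV, Theorems 3 and 4] proved that (1) on $\mathbb R^d$ is null-controllable in time $T>0$ if and only if $S$ is thick. For $(\gamma,a)$-thick $S$ and every $\Omega$ as above, they showed that
$$C_T\le C_1^{1/2}\exp\Big(\frac{C_1}{2T}\Big),\qquad C_1=\Big(\frac{K^d}{\gamma}\Big)^{K(d+\|a\|_1)},\tag{2}$$
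where $K\ge42\sqrt2$ is a universal constant. Wang, Wang, Zhang and Zhang [WWZZ] obtained the equivalence independently. Nakić, Täufer, Tautenhahn and Veselić [NTTV] later obtained a sharper bound, of the form
$$C_T^2\le\frac1T\Big(\frac{K^d}{\gamma}\Big)^{Kd}\exp\Big(\frac{K\|a\|_1^2\log^2(K^d/\gamma)}{T}\Big)\tag{3}$$
with another universal $K$.

The difficult part is that thickness is sufficient. The proofs I know take the following routes.

- **The original proofs** [EV, WWZZ] start from a spectral inequality, namely Kovrijkine's form [Ko] of the Logvinenko–Sereda theorem. Its proof uses Bernstein's inequality, good and bad cubes, Blaschke products, and the Harnack and Remez inequalities. A Lebeau–Robbiano argument [LR, Mi, BP] then splits the solution into low and high frequencies and sums over a sequence of time intervals.
- **Marbach's notes** [Ma, Section 2 and Appendix A] give the simplest complete treatment I know. They dispense with good and bad cubes and with Harnack's inequality. They retain a decomposition into cells, a Remez inequality, Bernstein's inequality, the spectral inequality and the Lebeau–Robbiano iteration.
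- **Wang and Zhang** [WZ] avoid the spectral inequality. They use instead a theorem on propagation of smallness for real-analytic functions, followed by a telescoping series.

The Logvinenko–Sereda theorem also has a classical proof by the Poisson kernel and Jensen's inequality [HJ]. In dimension one it gives the constant $\exp(C(1+ab)/\gamma)$ for bandwidth $b$. Inserted into the Lebeau–Robbiano method, this constant leaves a prefactor exponential in $1/\gamma$, which is too large for (2).

### What is new

**Theorem.** *Let $T>0$ and let $S\subset\mathbb R^d$ be measurable.*

*(a) Suppose that $S$ is $(\gamma,a)$-thick, and put $p=10^{-d}\gamma$. Then for every $\Omega$ as above, (1) is null-controllable in time $T$, and*
$$C_T^2\le\frac{6}{pT}\exp\Big(\frac{20|a|^2}{p^2T}\Big).\tag{4}$$
*In particular, (2) holds for every $K\ge10$.*

*(b) If (1) on $\mathbb R^d$ is null-controllable in time $T$, then $S$ is thick.*

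The contribution is the proof of (a). It has no frequency splitting, no spectral inequality, no decomposition into cells, no Remez inequality or quoted propagation-of-smallness theorem, and no sequence of time intervals. The same argument covers $\mathbb R^d$ and the torus.

The idea is to work with the solution itself, which is an entire function of $x$. At the centre of a complex strip, the logarithm of its modulus is at most its average over the boundary. Thickness says that $S$ carries at least a fraction $p$ of the averaging measure.

The ingredients have classical antecedents. Combining harmonic measure with Jensen's inequality is the idea of the proof in [HJ]. Inequality (9) below is Hirschman's form of the three-lines theorem [Hi], applied in each variable. Step 4 is an integrated version of Miller's telescoping argument [Mi]. The duality and the proof of (b) are standard and are included for completeness. No result from these papers is assumed.

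As a by-product, the prefactor in (4) has the optimal order $1/(\gamma T)$ in each fixed dimension (Section 4), which improves on the prefactor in (3). For small $\gamma$, the exponent in (3) remains better than ours.

## 2. The observability inequality

Let $X$ be $\mathbb R^d$ or a torus $(\mathbb R/m\mathbb Z)^d$ with $m>0$, and let $\|\cdot\|$ be the norm of $L^2(X)$. We regard sets and functions on the torus as periodic sets and functions on $\mathbb R^d$. Put $Q=\prod_j[-a_j,a_j]$ and $p=10^{-d}\gamma$.

**Proposition.** *Let $S\subset X$ be measurable, with*
$$|S\cap(x+Q)|\ge\gamma|A|\qquad\text{for all }x\in\mathbb R^d.\tag{5}$$
*Then for all $T>0$ and all real $g\in L^2(X)$,*
$$\|e^{T\Delta}g\|^2\le\frac{6}{pT}\exp\Big(\frac{20|a|^2}{p^2T}\Big)\int_0^T\|\mathbf 1_Se^{t\Delta}g\|^2\,dt.\tag{6}$$

**Proof.** After changing $S$ by a null set, we may assume that it is Borel. Write
$$f_t=e^{t\Delta}g,\qquad N(t)=\|f_t\|^2,\qquad N_S(t)=\|\mathbf 1_Sf_t\|^2 .$$
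The function $N$ is nonincreasing and bounded by $\|g\|^2$.

**Step 1: Plancherel.** For $t>0$, the Fourier inversion formula extends $f_t$ to an entire function on $\mathbb C^d$. By Cauchy–Schwarz, it is bounded on each tube $|\operatorname{Im}z|\le R$. Since $g$ is real, $|\hat g|$ is even. Hence, for $y\in\mathbb R^d$,
$$\|f_t(\cdot+iy)\|^2=\int\cosh(2y\cdot\xi)\,e^{-2t|\xi|^2}|\hat g(\xi)|^2\,d\xi .$$
Here the Fourier transform is normalized to be unitary, and on the torus the integral is a sum. For $0<s\le t$ we have
$$1\le\cosh(2y\cdot\xi)\le e^{2|y||\xi|}\le e^{|y|^2/(2s)+2s|\xi|^2}.$$
Therefore
$$N(t)\le\|f_t(\cdot+iy)\|^2\le e^{|y|^2/(2s)}N(t-s).\tag{7}$$

**Step 2: averaging over the boundary of a strip.** The function
$$\varphi(\zeta)=\log\Big(i\,\frac{1-\zeta}{1+\zeta}\Big)$$
maps the unit disc conformally onto the strip $0<\operatorname{Im}z<\pi$, with $\varphi(0)=i\pi/2$. It extends continuously to the unit circle except at $\pm1$. For $0<\alpha<\pi$, the boundary value $\sigma=\varphi(e^{i\alpha})=\log\tan(\alpha/2)$ runs through $\mathbb R$, and $d\alpha=d\sigma/\cosh\sigma$.

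Let $\alpha_1,\dots,\alpha_d$ be independent and uniformly distributed on $(-\pi,\pi)$. Put
$$Z=\big(a_1\varphi(e^{i\alpha_1}),\dots,a_d\varphi(e^{i\alpha_d})\big)\in\mathbb C^d,\qquad b=\tfrac\pi2a .$$
Then $|\operatorname{Im}Z|\le\pi|a|$. The part of the law of $Z$ carried by $\mathbb R^d$ has density $\prod_j\big(2\pi a_j\cosh(z_j/a_j)\big)^{-1}$. On $Q$ this density is at least $10^{-d}/|A|$, because $2\pi\cosh1<10$. Regarding $S$ as a subset of $\mathbb R^d\subset\mathbb C^d$, we obtain from (5) that
$$\mathbb E\,\mathbf 1_S(x+Z)\ge p\qquad(x\in\mathbb R^d).\tag{8}$$

The function $G(\zeta)=f_t\big(x_1+a_1\varphi(\zeta_1),\dots,x_d+a_d\varphi(\zeta_d)\big)$ is bounded and holomorphic on the unit polydisc. Since $\log|G|$ is subharmonic in each variable,
$$\log|G(0)|\le\mathbb E\log|G(re^{i\alpha_1},\dots,re^{i\alpha_d})|\qquad(0<r<1).$$
Let $r\uparrow1$. The integrands are uniformly bounded above, so Fatou's lemma gives
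$$\log|f_t(x+ib)|\le\mathbb E\log|f_t(x+Z)|\qquad(x\in\mathbb R^d),\tag{9}$$
where the value $-\infty$ is allowed.

**Step 3: Jensen.** Let $\lambda\ge0$. By (8), (9) and the convexity of the exponential,
$$\begin{aligned}
e^{p\lambda}|f_t(x+ib)|^2
&\le\exp\mathbb E\big[\lambda\mathbf 1_S(x+Z)+\log|f_t(x+Z)|^2\big]\\
&\le\mathbb E\big[e^{\lambda\mathbf 1_S(x+Z)}\,|f_t(x+Z)|^2\big]\\
&\le e^\lambda\,\mathbb E\big[\mathbf 1_S(x+Z)|f_t(x+Z)|^2\big]+\mathbb E\,|f_t(x+Z)|^2 .
\end{aligned}$$
Integrate over $x\in X$ and exchange the integral with $\mathbb E$. For fixed $Z$, translation invariance shows that the integral of $\mathbf 1_S(x+Z)|f_t(x+Z)|^2$ is $N_S(t)$ if $Z$ is real. If $Z$ is not real, this integral is $0$. The integral of $|f_t(x+Z)|^2$ is $\|f_t(\cdot+i\operatorname{Im}Z)\|^2$.

Now apply the lower bound in (7) on the left and the upper bound on the right. Since $\pi^2/2<5$, we obtain
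$$e^{p\lambda}N(t)\le e^\lambda N_S(t)+e^{5|a|^2/s}N(t-s)\qquad(\lambda\ge0,\ 0<s\le t).\tag{10}$$

**Step 4: integration in time.** Put $q=1-p/2$ and $B=20|a|^2/p^2$. In (10) take $\lambda=1+B/t$ and $s=pt/2$, so that $t-s=qt$ and $5|a|^2/s=(1-q)B/t$. Multiplying by $qe^{-B/t}$ gives
$$qe^{p}\,e^{-(1-p)B/t}N(t)\le e\,N_S(t)+q\,e^{-qB/t}N(qt).$$
We have $qe^p\ge(1-p/2)(1+p)\ge1$ and $1-p\le q^2$. So the bounded function $\Phi(t)=e^{-q^2B/t}N(t)$ satisfies
$$\Phi(t)-q\,\Phi(qt)\le e\,N_S(t).$$
Integrate over $(0,T)$. Since $\int_0^Tq\,\Phi(qt)\,dt=\int_0^{qT}\Phi(t)\,dt$, we get
$$\int_{qT}^T\Phi(t)\,dt\le e\int_0^TN_S(t)\,dt .$$
The interval $[qT,T]$ has length $pT/2$, and on it $\Phi\ge e^{-B/T}N(T)$. As $2e<6$, this proves (6). $\qquad\blacksquare$

## 3. Proof of the Theorem

### Observability on $\Omega$

Let $S$ be $(\gamma,a)$-thick. We show that
$$\|e^{T\Delta}g\|_{L^2(\Omega)}^2\le C^2\int_0^T\|e^{t\Delta}g\|^2_{L^2(\omega)}\,dt\qquad(g\in L^2(\Omega)),\tag{11}$$
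where $C^2$ is the right side of (4). For $\Omega=\mathbb R^d$ this is the Proposition, because $A\subset Q$.

For $\Omega=(0,\ell)^d$ we pass to a torus, as in [EV]. In the periodic case, extend functions on $\Omega$ by translations in $\ell\mathbb Z^d$. In the Dirichlet and Neumann cases, extend them by odd and even reflection, respectively, across the hyperplanes $x_j\in\ell\mathbb Z$. Let $\tilde S$ be the union of the corresponding copies of $\omega$.

In all three cases the extensions live on $X=(\mathbb R/2\ell\mathbb Z)^d$. Extension sends the trigonometric eigenbasis on $\Omega$ to eigenfunctions on $X$ with the same eigenvalues, so it commutes with the heat semigroup.

To check (5) for $\tilde S$, first let $x\in\overline\Omega$. Since $a_j\le\ell$, some translate $A'$ of $A$ satisfies $x\in A'\subset\overline\Omega$. Then $A'\subset x+Q$, so
$$|\tilde S\cap(x+Q)|\ge|S\cap A'|\ge\gamma|A| .$$
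Each translation or reflection $\rho$ used above preserves $\tilde S$ and maps $x+Q$ onto $\rho(x)+Q$. Hence (5) holds for all $x\in\mathbb R^d$.

Apply the Proposition to $\tilde S$ and the extension of $g$. Each side of (6) is $2^d$ times the corresponding side of (11). This proves (11).

### From observability to control

Define $L:L^2(\Omega)\to L^2((0,T)\times\omega)$ by $(Lg)(t)=(e^{(T-t)\Delta}g)|_\omega$. Duhamel's formula reads $u(T)=e^{T\Delta}u_0+L^*v$. Thus $u(T)=0$ if and only if
$$\langle v,Lg\rangle=-\langle u_0,e^{T\Delta}g\rangle\qquad\text{for all }g\in L^2(\Omega).\tag{12}$$
By (11), the map $Lg\mapsto-\langle u_0,e^{T\Delta}g\rangle$ is a well-defined linear functional on the range of $L$, of norm at most $C\|u_0\|$. The Riesz representation theorem gives a $v$ satisfying (12) with $\|v\|\le C\|u_0\|$. This proves null-controllability and (4).

### The bound (2)

Let $K\ge10$. Then $K^d/\gamma\ge1/p\ge10$ and $K(d+\|a\|_1)\ge10+10|a|$, so
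$$C_1\ge p^{-2}\cdot10^{8}\cdot10^{10|a|}\ge20\,p^{-2}(1+|a|^2).$$
In particular $C_1\ge6/p$ and $C_1\ge1+20|a|^2/p^2$. Since $1/T\le e^{1/T}$, (4) gives $C_T^2\le C_1e^{C_1/T}$, which is (2). Part (a) is proved.

### Necessity of thickness

Suppose that (1) on $\mathbb R^d$ is null-controllable in time $T$. By (12), the set $\{e^{T\Delta}g:\|Lg\|\le1\}$ is weakly bounded. By the uniform boundedness principle it is bounded, so (11) holds with some $C>0$.

As in [EV, WWZZ], we test (11) on translates of a Gaussian. Let $g(y)=e^{-|y|^2}$ and $H=\int_0^T(e^{t\Delta}g)^2\,dt$. Then $H\in L^1(\mathbb R^d)$ and $0\le H\le T$. Applying (11) to $g(\cdot-x)$ gives
$$0<c:=C^{-2}\|e^{T\Delta}g\|^2\le\int_SH(y-x)\,dy\qquad\text{for all }x\in\mathbb R^d .$$
Choose $D=[-R,R]^d$ so large that $\int_{\mathbb R^d\setminus D}H\le c/2$. Then $|S\cap(x+D)|\ge c/(2T)$ for all $x$, so $S$ is thick. This proves (b). $\qquad\blacksquare$

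## 4. Optimality of the prefactor

Let $\Omega=\mathbb R^d$, and let $S$ be periodic under $\prod_j a_j\mathbb Z$ with $|S\cap A|=\gamma|A|$. Then $S$ is $(\gamma,a)$-thick. By (12), inequality (11) holds with $C=C_T$. Apply it to $g(\cdot-x)$ and average over $x\in A$. The translates of $\mathbf 1_S$ average to $\gamma$, so
$$\|e^{T\Delta}g\|^2\le C_T^2\,\gamma\int_0^T\|e^{t\Delta}g\|^2\,dt\le C_T^2\,\gamma T\,\|g\|^2 .$$
The operator $e^{T\Delta}$ has norm $1$, and therefore $C_T^2\ge1/(\gamma T)$. Thus for $T\ge|a|^2/p^2$, the bound (4) is optimal over the class of $(\gamma,a)$-thick sets, up to a factor depending only on $d$.
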